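# Quantum annealing correction in ferromagnetic $p$-spin models: subexponential time at finite temperature and a limit on the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum annealing correction (QAC) protects an annealer by coupling $C$ copies of a problem to a layer of penalty qubits. Mean-field studies of the ferromagnetic $p$-spin model indicate that QAC lowers the free energy barrier at finite temperature, but the barrier remains extensive and no running time follows. We prove upper and lower bounds on the running time for all $p\ge3$. Fix any temperature, any positive penalty and any transverse field on the problem qubits, and take a small constant problem scale. Weak coupling to a thermal bath then solves the $N$-spin problem in time $\exp[\Theta(C+NC^{-2/(p-2)})]$, provided $C$ is at least logarithmic in $N$. At the best code size the time is subexponential, $\exp[\Theta(N^{1-2/p})]$, and the best penalty is finite and nonzero. We also show that QAC cannot improve the gap exponent. With a transverse field on the penalty qubits, no fixed ferromagnetic code, penalty strength or schedule beats the exponent of the unencoded model.

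## I. Introduction

Quantum annealing (QA) searches for the minimum of a classical cost function by slowly removing a transverse field [1,2]. It can fail because the gap above the ground state becomes very small, or because a thermal environment leaves the system in the wrong phase. Quantum annealing correction (QAC) is a remedy that needs control over the Ising couplings only. Each logical spin is replaced by $C$ copies, which are tied together through a penalty qubit [3] or, in nested QAC, directly [4].

The ferromagnetic $p$-spin model with $p\ge3$ shows both difficulties. Its gap closes as $e^{-\alpha_pN}$ at a first order transition [5,6]. At any finite temperature its paramagnetic state is metastable, with a barrier proportional to $N$.

Matsuura et al. [7] found that QAC softens or removes the zero temperature transition when the penalty qubits are frozen along the solution. Reference [8] extended the mean-field analysis to finite temperature. There a first order transition always survives, although its barrier can split into smaller ones. That work also found that, with a transverse field on the penalty qubits, the height and width of the barrier have a minimum as functions of the penalty. Through a heuristic relation between barrier and gap, it took this as evidence for an optimal penalty. For nested QAC, a saddle point analysis valid at large $C$ found that the transition can become second order [9]. Inhomogeneous driving, a different remedy, also leaves a first order transition at finite temperature [10]. None of these works bounds the time needed to find the solution in the presence of a bath.

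Related dynamical results are known in other settings. Mizel and Molino [11] showed that one isolated QAC block without a transverse field has a thermal lifetime exponential in $C$. Fast mixing has been proved for all-to-all Hamiltonians at high temperature [12,13] and for the mean-field Heisenberg model [14]. These results do not cover a system that has to escape from a metastable phase.

Here we determine what QAC gains in the $p$-spin model. Theorem 1 gives the open-system time to solution, up to a constant factor in its logarithm. It shows that a sublinear code size turns an exponential time into a subexponential one, and it leads to a proof that an optimal penalty exists. Theorem 2 shows that the gap exponent of a fixed code is never better than $\alpha_p$. The smaller barriers of Refs. [8,9] therefore do not imply a better scaling of the gap. Neither proof uses the static approximation.

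Section II defines the model. Section III treats thermal relaxation without a transverse field on the penalty qubits, and Sec. IV treats the gap when that field is present. Section V concludes. The proofs are in Appendices A–D.

## II. Quantum annealing correction and the thermal bath

We use the encoded Hamiltonian of Ref. [8],

$$
H=-JN\sum_{c=1}^C m_c^p-\gamma\sum_{i,c}\sigma^z_{ic}\sigma^z_{i0}-\Gamma\sum_{i,c}\sigma^x_{ic}-\epsilon C\Gamma\sum_i\sigma^x_{i0},
\qquad m_c=\frac1N\sum_{i=1}^N\sigma^z_{ic}. \tag{1}
$$

Throughout, $p\ge3$ is fixed. Block $i$ consists of the penalty qubit $i0$ and the $C$ problem qubits $ic$. The penalty strength is $\gamma>0$. The problem scale $J>0$, which Ref. [8] sets to one, is a programmable parameter in QAC experiments [3]. A logical ground state has all spins equal to $z$, where $z=+1$ for odd $p$ and $z=\pm1$ for even $p$.

The bath has inverse temperature $\beta\in(0,\infty)$. We describe it by the Davies master equation, the usual weak-coupling model of an open annealer [15,16]:

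$$
\dot\rho=-i[H,\rho]+\sum_{S,\omega}w(\omega)\Big(S_\omega\rho S_\omega^\dagger-\tfrac12\{S_\omega^\dagger S_\omega,\rho\}\Big),
\qquad w(\omega)=\frac1{1+e^{-\beta\omega}}. \tag{2}
$$

Here $S$ runs over the three Pauli operators of every physical qubit, and $S_\omega$ is the part of $S$ that lowers the energy by $\omega$. The Gibbs state $\rho_\beta$ is stationary.

We pause the anneal [17] at fixed $(J,\gamma,\Gamma)$ and then measure every qubit in the $\sigma^z$ basis. A run *succeeds* if, for a logical ground state $z$, both the penalty qubit and the majority of the problem qubits equal $z$ in every block. The *time to solution* $\tau$ is the least time after which the success probability stays at least $2/3$ for every initial state. If there is no such time, $\tau=\infty$. An upper bound on $\tau$ thus applies whatever schedule precedes the pause.

## III. Thermal relaxation without a transverse field on the penalty qubits

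In this section $\epsilon=0$. The results also hold for any $\epsilon$ if the pause is at $\Gamma=0$.

### A. Free energy of the penalty qubits

The values $s_i=\pm1$ of $\sigma^z_{i0}$ commute with $H$ and are changed only by the bath. Given $s$, the copies are independent, each with Hamiltonian

$$
H_s=-\sum_{j=1}^N(\gamma s_j\sigma^z_j+\Gamma\sigma^x_j)-JNm^p. \tag{3}
$$

The Gibbs probability of $s$ is $\nu(s)\propto Z_s^C$, where $Z_s=\mathrm{Tr}\,e^{-\beta H_s}$ depends only on $\mu=N^{-1}\sum_is_i$. Define

$$
E(y)=\sqrt{y^2+\Gamma^2},\qquad M(y)=\frac{y}{E(y)}\tanh\beta E(y),\qquad M=M(\gamma).
$$

**Lemma 1.** *If $\beta Jp^2\le1/2$, there is a smooth function $\phi$, independent of $N$, such that*

$$
|\ln Z_s-N\phi(\mu)|\le1,\qquad 2^{-p}\le\frac{\phi'(\mu)}{p\beta JM^p\mu^{p-1}}\le2^p\quad(\mu\ne0). \tag{4}
$$

The proof is in Appendix A. Let $\nu_k$ be the probability that exactly $k$ penalty qubits point up, and let $\mu_k=2k/N-1$. The entropy bounds on binomial coefficients give

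$$
\Big|\ln\frac{\nu_j}{\nu_k}-N[G(\mu_k)-G(\mu_j)]\Big|\le2C+\ln(N+1),
\qquad G(\mu)=\int_0^\mu\operatorname{artanh}y\,dy-C\phi(\mu). \tag{5}
$$

The penalty qubits therefore behave as a classical $p$-spin model with inverse temperature of order $\beta JCM^p$. This is the reduction of the effective temperature known from Refs. [4,9]. The paramagnet $\mu=0$ stays metastable, but its barrier is only of order $NC^{-2/(p-2)}$.

### B. Time to solution

A large $C$ also has a cost. A penalty qubit is held in place by its $C$ neighbors and flips at a rate exponentially small in $C$, as for the isolated block of Ref. [11]. These two effects together determine $\tau$.

**Theorem 1.** *Fix $\beta>0$, $\gamma>0$ and $\Gamma\ge0$. There is $J_0=J_0(p,\beta,\gamma,\Gamma)>0$ with the following property. For each $J\in(0,J_0]$ there are constants $K_1,K_2,K_3>0$ such that, for all large $N$ and all $C\ge K_3\ln N$,*

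$$
K_1\big(C+NC^{-2/(p-2)}\big)\le\ln\tau\le K_2\big(C+NC^{-2/(p-2)}\big). \tag{6}
$$

*The lower bound holds for every $C\ge1$. In particular,*

$$
\min_C\tau=\exp\big[\Theta(N^{1-2/p})\big], \tag{7}
$$

*and this order is attained at $C=\lceil N^{1-2/p}\rceil$.*

Any fixed code size needs exponential time. In contrast, for $p=3$ a code of size $N^{1/3}$ finds the ground state in time $e^{O(N^{1/3})}$, and for $p=4$ a code of size $\sqrt N$ does so in time $e^{O(\sqrt N)}$. No coupling constant or bath rate grows with $N$.

The lower bound is proved in Appendix B and the upper bound in Appendix C. The condition $J\le J_0$ makes each copy relax quickly once $s$ is given. It does not make the whole system weakly interacting, because the penalty qubits feel the coupling $CJ$ and are deep in their ordered phase.

### C. Optimal penalty strength

The lower bound can be made explicit and uniform in $\gamma$. Set

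$$
a=1-\frac{\gamma^2}{E(\gamma)^2}\big[1-\operatorname{sech}\beta E(\gamma)\big],\qquad
\mu_*=\min\Big\{\tfrac12,\ (2^{p+2}\beta JCM^p)^{-1/(p-2)}\Big\}.
$$

**Proposition 1.** *If $\beta Jp^2\le1/2$, then for all $\gamma>0$, $\Gamma\ge0$, $C\ge1$ and $N\ge2$,*

$$
\ln\tau\ge\max\Big\{C\big[\ln(1/a)-2p\beta J\big],\ \tfrac14N\mu_*^2-KC\Big\}-K\ln N, \tag{8}
$$

*where $K$ depends only on $p$.*

**Corollary 1.** *Fix $\beta$, $\Gamma$, a penalty $\gamma_0>0$ and $J\le J_0(p,\beta,\gamma_0,\Gamma)$, and take $C=\lceil N^{1-2/p}\rceil$. There are $0<\gamma_-<\gamma_+<\infty$, independent of $N$, such that for large $N$ every $\gamma\notin[\gamma_-,\gamma_+]$ has $\tau(\gamma)\ge\tau(\gamma_0)^2$.*

Indeed, Theorem 1 gives $\ln\tau(\gamma_0)=O(C)$. As $\gamma\to\infty$ we have $a\to0$, so the first entry in Eq. (8) exceeds any given multiple of $C$. As $\gamma\to0$ we have $M\to0$, so the second entry does the same for large $N$.

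A weak penalty leaves the collective barrier too high, and a strong one freezes the penalty qubits. The optimum arises from this competition, and it does not need a transverse field on the penalty qubits.

## IV. The gap with a transverse field on the penalty qubits

### A. General ferromagnetic codes

We now remove the bath. For $\epsilon=0$ the initial ground state is $2^N$-fold degenerate and the penalty qubits cannot move, so a closed-system anneal needs $\epsilon>0$.

Our argument covers a wider class of codes. Let each block contain a fixed number of qubits, labeled by $q$, and let

$$
H(t)=\sum_{i=1}^NH_i^B(t)-N\sum_bJ_b(t)\,m_b^p,\qquad
H^B=-\sum_q\Gamma_q\sigma^x_q-\sum_A\gamma_A\prod_{q\in A}\sigma^z_q. \tag{9}
$$

The sets $A$ have even size. There are finitely many order parameters $m_b=N^{-1}\sum_iZ_{b,i}$, and each $Z_b$ is a convex combination of the $\sigma^z_q$ in a block. We assume the following.

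* The coefficients $\Gamma_q,\gamma_A,J_b$ are nonnegative, continuous on $[0,t_f]$, and independent of $N$.
* Every $\Gamma_q$ is positive for $t<t_f$ and vanishes at $t_f$.
* All $J_b$ vanish at $t=0$, and at least one is positive at $t_f$.

This class contains Eq. (1) with $\epsilon>0$ and any time dependence of the penalty. It also contains nested QAC with even-body penalties [9], and the unencoded model.

Let $\Delta_{\min}$ be the infimum over $t<t_f$ of the gap within the symmetry sector of the ground state. The symmetries meant are permutations of blocks, any permutations of copies that preserve $H$, and the global spin flip for even $p$.

### B. Bound on the gap exponent

For the unencoded model, the WKB analysis of Bapst and Semerjian [6] gives $\Delta_{\min}=e^{-\alpha_pN+o(N)}$, with

$$
\alpha_p=\frac12\int_0^{m_*}\operatorname{arccosh}\frac{1-m^p/\Gamma_*}{\sqrt{1-m^2}}\,dm,\qquad
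m_*=\frac{\sqrt{p(p-2)}}{p-1},\qquad\Gamma_*=\frac{p\,m_*^{p-2}}{p-1}. \tag{10}
$$

We take Eq. (10) as the definition of $\alpha_p$.

**Theorem 2.** *Every code and schedule of the form (9) satisfies*

$$
\limsup_{N\to\infty}\frac1N\ln\Delta_{\min}\le-\alpha_p. \tag{11}
$$

The proof is in Appendix D. It follows the fraction $x$ of blocks whose parity $\prod_q\sigma^x_q$ is $-1$. For every code, the mean-field ground state has either $x=0$ or

$$
x\ge x_*=\frac{p-2}{2(p-1)}.
$$

The number $x_*$ is exactly the jump of the unencoded model. Moreover, the tunneling action across $0<x<x_*$ is never smaller than the unencoded one. A penalty can shrink the jump in the magnetization of the problem qubits, but it cannot shrink the jump in $x$ below $x_*$.

This settles three points raised by the earlier analyses. The removal of the transition in Ref. [7] does not survive any $\epsilon>0$. The minimum of the barrier found in Ref. [8] does not produce a gap exponent better than the unencoded one. The second order transition of Ref. [9] is a feature of the large-$C$ approximation, since every finite $C$ has a discontinuous transition and obeys Eq. (11).

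## V. Conclusions

QAC gives a provable advantage for the $p$-spin ferromagnet at finite temperature. With $C\sim N^{1-2/p}$ copies, the time to solution falls from exponential to $\exp[\Theta(N^{1-2/p})]$, and at fixed penalty no other code size improves this order. The gain comes from thermal nucleation on the ordered side of the transition. Adiabatic passage through the transition gains nothing in the exponent, for any fixed ferromagnetic code.

The results have limits. Theorem 1 assumes the master equation (2), a small problem scale, and no transverse field on the penalty qubits during the pause. We have not proved it for large $\beta J$ or for $\epsilon\Gamma>0$. Its lower bound concerns the worst initial state at fixed parameters, so it does not exclude faster time-dependent protocols. Theorem 2 assumes the same code on every site and does not address diabatic schedules. Finally, the model is classically easy, so we compare encoded with unencoded annealing and claim no quantum speedup.

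## Appendix A: Free energy and equilibrium readout

### 1. Proof of Lemma 1

Let $\ell(y)=\ln2\cosh\beta E(y)$, so that $\ell'(y)=\beta M(y)$. The function $M(y)$ is odd. Its derivative is $\beta$ times a Duhamel variance of $\sigma^z$, so $0\le M'(y)\le\beta$. The equation

$$
\bar m=\tfrac{1+\mu}2M(h+\gamma)+\tfrac{1-\mu}2M(h-\gamma),\qquad h=Jp\,\bar m^{p-1}, \tag{A1}
$$

has a unique solution in $[-1,1]$, smooth in $\mu$, because its right side has Lipschitz constant at most $\beta Jp^2\le1/2$.

Replace $m^p$ in $H_s$ by its tangent at $\bar m$. The resulting partition function is $e^{N\phi(\mu)}$, with

$$
\phi(\mu)=-\beta J(p-1)\bar m^p+\tfrac{1+\mu}2\ell(\gamma+h)+\tfrac{1-\mu}2\ell(\gamma-h).
$$

In the corresponding product Gibbs state the $\sigma_j^z$ are independent and $\langle m\rangle=\bar m$. The omitted term is bounded in modulus by $\frac12JNp^2(m-\bar m)^2$. The Peierls–Bogoliubov and Golden–Thompson inequalities give

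$$
-\tfrac12\beta Jp^2\le\ln Z_s-N\phi(\mu)\le\ln\big\langle e^{\beta Jp^2N(m-\bar m)^2/2}\big\rangle\le-\tfrac12\ln(1-\beta Jp^2).
$$

The last step uses Hoeffding's bound $\langle e^{y\sqrt N(m-\bar m)}\rangle\le e^{y^2/2}$, averaged over a Gaussian $y$ of variance $\beta Jp^2$. This proves the first part of Eq. (4).

By Eq. (A1), the expression for $\phi$ is stationary in $\bar m$. Hence

$$
\phi'(\mu)=\frac\beta2\int_{\gamma-h}^{\gamma+h}M(y)\,dy.
$$

Equation (A1) also gives $|\bar m-\mu M|\le\beta|h|\le|\bar m|/6$. Thus $\bar m/(\mu M)\in[6/7,6/5]$ and $\beta|h|\le M/5$. It follows that $M(y)/M\in[4/5,6/5]$ on the range of integration, which proves the second part.

### 2. Decoupling a few qubits

Choose $r$ distinct qubits of one copy, and decouple them by setting their $\sigma^z$ to zero inside $m^p$. This changes $H_s$ by a diagonal operator $W$ with $\|W\|\le rpJ$.

Switching on $W$ changes the thermal average of an observable of norm one by at most $\beta\|W\|$, by the Cauchy–Schwarz inequality for the Duhamel covariance. Therefore

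$$
\big|\langle\sigma^z_{j_1}\cdots\sigma^z_{j_r}\rangle_s-M^rs_{j_1}\cdots s_{j_r}\big|\le rp\beta J. \tag{A2}
$$

The off-diagonal entries of $-H_s$ are nonnegative. By the Trotter formula, $W$ changes each entry of $e^{-uH_s}$, for $u>0$, by a factor between $e^{-u\|W\|}$ and $e^{u\|W\|}$. Let $s^i$ denote $s$ with entry $i$ reversed. Decoupling qubit $i$ gives

$$
\frac{\mathrm{Tr}\big(e^{-\beta H_s/2}e^{-\beta H_{s^i}/2}\big)}{Z_s}\le e^{2p\beta J}a, \tag{A3}
$$

because $a$ is the value of this ratio for a single free qubit.

### 3. Success in the Gibbs state

Suppose $\mu\ge1/2$ and $s_i=-1$. Let $m'=m-\sigma_i^z/N$. The part of $JNm^p$ that is odd in $\sigma_i^z$ equals $\sigma^z_i\hat h$, where

$$
\hat h=\tfrac12JN\big[(m'+1/N)^p-(m'-1/N)^p\big]=Jp\,m'^{\,p-1}+O(J/N),\qquad\|\hat h\|\le Jp.
$$

Multiply this term in $H_{s^i}$ by a parameter $y$, and call the resulting log partition function $\zeta(y)$. Then $\zeta(1)=\ln Z_{s^i}$. Conjugation by $\sigma_i^x$ shows that $\zeta(-1)=\ln Z_s$.

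We have $0\le\zeta''\le(p\beta J)^2$ and $\zeta'(0)=\beta M\langle\hat h\rangle_{y=0}$. Equation (A2) and the Duhamel bound give $\langle m'^{\,p-1}\rangle_{y=0}=(\mu M)^{p-1}+O(\beta J+1/N)$. For small $J$ and large $N$, therefore,

$$
\ln\frac{Z_{s^i}}{Z_s}\ge2p\beta J\big[M^p\mu^{p-1}-O(\beta J+1/N)\big]\ge\eta:=2^{1-p}p\beta JM^p.
$$

Let $k_0=\lceil3N/4\rceil$ and $C\ge(2/\eta)\ln N$. For $k_0\le k<N$ we obtain $\nu_k/\nu_{k+1}\le Ne^{-\eta C}\le e^{-\eta C/2}\le1/N$.

Now take $k<k_0$, with $k\ge N/2$ if $p$ is even. Lemma 1 shows that $\phi$ is increasing on this range, so

$$
\nu_k/\nu_N\le2^Ne^{2C}e^{-\eta C(N-k_0)/2}.
$$

For even $p$ we also have $\nu_k=\nu_{N-k}$. Summing over $k$ shows that $s$ is a logical ground state with probability tending to one.

Given such an $s$, Eq. (A2) yields $z\langle\sigma^z_{ic}\rangle\ge M/2$ for small $J$. The copies are independent, so Hoeffding's inequality bounds the probability of any failed majority vote by $Ne^{-CM^2/8}$. For $C\ge K_3\ln N$ with $K_3$ large, the Gibbs state thus succeeds with probability $1-o(1)$.

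## Appendix B: Lower bounds on the time to solution

We use a bottleneck argument. Let $A$ be a set of penalty configurations containing no logical ground state, and let $\Pi_A$ be its projector. Start from $\Pi_A\rho_\beta/\nu(A)$. The evolution is positive and fixes $\rho_\beta$, so $\rho(t)\le\rho_\beta/\nu(A)$ at all times.

Only $\sigma^x_{i0}$ and $\sigma^y_{i0}$ change $s$. Dropping the flow back into $A$ gives

$$
\mathrm{Tr}[(1-\Pi_A)\rho(t)]\le\frac t{\nu(A)}\sum_{s\in A}\ \sum_{i:\,s^i\notin A}F(s,i),
$$

where

$$
F(s,i)=\sum_{S=\sigma^x_{i0},\,\sigma^y_{i0}}\ \sum_\omega w(\omega)\,\mathrm{Tr}\big(\Pi_s\rho_\beta S_\omega^\dagger S_\omega\big).
$$

Success requires $s\notin A$, so the left side must reach $2/3$ by time $\tau$.

**Freezing.** Using $w(\omega)\le\frac12e^{\beta\omega/2}$ and Eq. (A3),

$$
F(s,i)\le\nu(s)\left[\frac{\mathrm{Tr}\big(e^{-\beta H_s/2}e^{-\beta H_{s^i}/2}\big)}{Z_s}\right]^C\le\nu(s)\big(e^{2p\beta J}a\big)^C.
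$$

Taking $A$ to be a single configuration gives the first entry of Eq. (8).

**Nucleation.** Using $w\le1$ gives $F(s,i)\le2\nu(s)$. Take $A=\{|\mu|\le\mu_*\}$. If this set is empty, the claimed bound is trivial. Otherwise Lemma 1 gives

$$
G(\pm\mu_*)-G(0)\ge\tfrac12\mu_*^2-2^p\beta JCM^p\mu_*^p\ge\tfrac14\mu_*^2.
$$

Rounding $0$ and $\pm\mu_*$ to allowed values changes $NG$ by $O(C)$. By Eq. (5), the boundary of $A$ has relative weight at most $\exp[-N\mu_*^2/4+O(C+\ln N)]$. This gives the second entry and proves Proposition 1.

For Theorem 1, note that $a<1$ and choose $J_0$ with $4p\beta J_0\le\ln(1/a)$. The first entry of Eq. (8) is then a positive multiple of $C$. Also, $N\mu_*^2$ is at least a positive multiple of $NC^{-2/(p-2)}$. A suitable convex combination of the two entries gives the lower bound in Eq. (6). The term $K\ln N$ is negligible, since $C+NC^{-2/(p-2)}\ge N^{1-2/p}$.

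## Appendix C: Upper bound on the time to solution

For a Gibbs state $\rho$ of a Hamiltonian $H$, define

$$
\|X\|_\rho=\|\rho^{1/4}X\rho^{1/4}\|_{\rm HS},\qquad\mathrm{Var}_\rho X=\|X-\mathrm{Tr}\rho X\|_\rho^2,\qquad X(u)=e^{uH}Xe^{-uH},
$$

where HS denotes the Hilbert–Schmidt norm. Then

$$
\|YX\|_\rho\le\|Y(-\beta/4)\|\,\|X\|_\rho,\qquad\|XY\|_\rho\le\|Y(\beta/4)\|\,\|X\|_\rho. \tag{C1}
$$

We first bound the variance by commutators with single-qubit operators, and then transfer this bound to Eq. (2). Comparisons of this general kind appear in Refs. [18,19]. The letter $K$ denotes constants independent of $N$, $C$ and $s$. In the first two subsections they are also independent of $J$.

### 1. Imaginary time evolution of one copy

We use a weighted norm of a standard type [20]. Expand $X=\sum_PX_PP$ in Pauli strings, let $|P|$ be the number of qubits on which $P$ acts, and set

$$
\|X\|_{(\kappa)}=\sum_P|X_P|e^{\kappa|P|}.
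$$

For $\kappa\ge0$ this dominates the operator norm.

Write $H_s=H^0+V$ with $V=-JNm^p$. Commuting with $H^0$ does not enlarge the support of $P$. At most $p|P|N^{p-1}$ of the $N^p$ terms of $V$ fail to commute with $P$, and each enlarges the support by at most $p-1$. Hence

$$
\|[H^0,P]\|_{(\kappa)}\le2(\gamma+\Gamma)|P|e^{\kappa|P|},\qquad
\|[V,P]\|_{(\kappa)}\le2pJe^{(p-1)\kappa}|P|e^{\kappa|P|}.
$$

Let $\lambda=2(\gamma+\Gamma)+1/\beta$ and $\kappa_0=1+3\beta\lambda/4$, and require $2p\beta Je^{(p-1)\kappa_0}\le1$. If $\kappa$ decreases at rate $\lambda$, the loss in the weights outweighs the growth from the commutators. Therefore

$$
\|X(u)\|_{(\kappa-\lambda|u|)}\le\|X\|_{(\kappa)}\qquad(\lambda|u|\le\kappa\le\kappa_0). \tag{C2}
$$

In particular, every single-qubit Pauli operator obeys $\|\sigma(u)\|\le K$ for $|u|\le\beta/2$.

Next let $u=\pm\beta/4$, and let $\sigma_l^0(\cdot)$ denote evolution under $H^0$, which stays on qubit $l$. Duhamel's formula reads

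$$
D:=\sigma_l(-2u)-\sigma^0_l(-2u)=\int_0^{-2u}\big([V,\sigma_l^0(-2u-v)]\big)(v)\,dv.
$$

Equation (C2) gives $\|D\|_{(1+\beta\lambda/4)}\le KJ$. For $j\ne l$ we have $[\sigma_j(u),\sigma_l(-u)]=([\sigma_j,D])(u)$. A string $P$ fails to commute with $\sigma_j$ for at most $|P|\le e^{|P|}$ values of $j$. Applying Eq. (C2) again,

$$
\sum_{j\ne l}\|[\sigma_j(u),\sigma_l(-u)]\|\le2\|D\|_{(1+\beta\lambda/4)}\le KJ \tag{C3}
$$

for any choice of Pauli components.

### 2. The problem qubits at fixed $s$

We adapt the Bochner identity method for Markov chains [21]. On operators of one copy, define

$$
Q_jX=X-\tfrac14\sum_{r=0}^3\sigma_j^rX\sigma_j^r,\qquad\sigma^0=\mathbb 1.
$$

The $Q_j$ are commuting idempotents whose common kernel consists of the multiples of $\mathbb 1$. Let $*$ denote the adjoint for the inner product associated with $\|\cdot\|_\rho$, and set $\mathcal H=\sum_jQ_j^*Q_j$.

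Under the isometry $X\mapsto Y=\rho^{1/4}X\rho^{1/4}$, the map $1-Q_j$ becomes

$$
Y\mapsto\tfrac14\sum_r\sigma^r_j(-\beta/4)\,Y\,\sigma_j^r(\beta/4).
$$

Its adjoint has the two signs exchanged. Equation (C3) therefore gives $\sum_{j\ne l}\|[Q_j,Q_l^*]\|\le KJ$. We choose $J_0$ so that this is at most $1/2$.

If $Y=Q_jY$, then $\|Y\|_\rho^2=\langle Y,Q_j^*Y\rangle_\rho$, so $\|Q_j^*Y\|_\rho\ge\|Y\|_\rho$. Expanding the square,

$$
\begin{aligned}
\|\mathcal HX\|_\rho^2&=\sum_j\|Q_j^*Q_jX\|_\rho^2+\sum_{j\ne l}\Big(\|Q_lQ_jX\|_\rho^2+\langle Q_jX,[Q_j,Q_l^*]Q_lX\rangle_\rho\Big)\\
&\ge\tfrac12\sum_j\|Q_jX\|_\rho^2 .
\end{aligned}
$$

Thus $\mathcal H^2\ge\mathcal H/2$, and $\mathcal H$ has gap at least $1/2$.

For $C$ copies, the conditional Gibbs state $\rho_s$ is a tensor power, so the sum of the $C$ operators $\mathcal H$ has the same gap. Finally, $X-\sigma X\sigma=[X,\sigma]\sigma$, and Eq. (C1) gives

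$$
\mathrm{Var}_{\rho_s}X\le K\sum_{S\text{ on problem qubits}}\|[S,X]\|^2_{\rho_s}. \tag{C4}
$$

### 3. Flipping a penalty qubit

Let $\mathcal A$ be the set of observables that commute with every $\sigma^z_{i0}$ and, for even $p$, with the global spin flip. It contains the projector on successful outcomes. These symmetries preserve $H$ and map each $S$ to $\pm S$, so the Heisenberg evolution associated with Eq. (2) preserves $\mathcal A$.

For $X=\sum_s|s\rangle\langle s|\otimes X_s\in\mathcal A$, put $g(s)=\mathrm{Tr}\rho_sX_s$ and $\mathcal D(X)=\sum_S\|[S,X]\|^2_{\rho_\beta}$. Then

$$
\mathrm{Var}_{\rho_\beta}X=\mathrm{Var}_\nu g+\sum_s\nu(s)\mathrm{Var}_{\rho_s}X_s. \tag{C5}
$$

By Eq. (C4), the last sum is at most $K\mathcal D(X)$.

Let $s'=s^i$. Since $H_{s'}-H_s=\pm2\gamma\sigma_i^z$, Grönwall's inequality and the bound on $\sigma_i^z(u)$ give $\|e^{uH_{s'}}e^{-uH_s}\|\le K$ for $|u|\le\beta/2$. Also $Z_s/Z_{s'}\le e^{2\beta\gamma}$. Taking $C$ copies, there is $\Lambda=e^{KC}$ such that

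$$
\nu(s)/\nu(s')\le\Lambda,\qquad\|\rho_{s'}^{1/4}\rho_s^{-1/4}\|\le\Lambda,\qquad\|S(u)\|\le\Lambda\quad(|u|\le\beta/2). \tag{C6}
$$

The last bound refers to the full Hamiltonian and holds for every $S$.

Define $\|Y\|_{s's}=\|\rho_{s'}^{1/4}Y\rho_s^{1/4}\|_{\rm HS}$. By Eq. (C6), this is at most $\Lambda\|Y\|_{\rho_s}$ and at most $\Lambda\|Y\|_{\rho_{s'}}$, while $\|\mathbb 1\|_{s's}\ge1/\Lambda$. Apply this norm to

$$
g(s)-g(s')=(X_s-X_{s'})-(X_s-g(s))+(X_{s'}-g(s')).
$$

The result is

$$
|g(s)-g(s')|\le\Lambda\|X_s-X_{s'}\|_{s's}+\Lambda^2\Big(\sqrt{\mathrm{Var}_{\rho_s}X_s}+\sqrt{\mathrm{Var}_{\rho_{s'}}X_{s'}}\Big).
$$

On the other hand,

$$
\|[\sigma^x_{i0},X]\|_{\rho_\beta}^2=\sum_s\sqrt{\nu(s)\nu(s^i)}\,\|X_s-X_{s^i}\|^2_{s^is}.
$$

Squaring the previous inequality and summing over $s$ and $i$ gives

$$
\sum_{s,i}\nu(s)|g(s)-g(s^i)|^2\le Ne^{KC}\mathcal D(X). \tag{C7}
$$

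### 4. Crossing the collective barrier

We use a flow argument [22]. Connect $s$ to the all-up configuration by reversing its down spins in a uniformly random order. For even $p$ we have $g(s)=g(-s)$, so at the cost of a factor of two we need only start from $\mu\ge0$. The indices $j,k$ below are restricted accordingly.

The variance of $g$ is at most the mean of $|g(s)-g(\text{all up})|^2$. Each path has at most $N$ steps. The weight passing from level $k$ to level $k+1$ is $\sum_{j\le k}\nu_j$, and by symmetry it is spread evenly over the edges. The Cauchy–Schwarz inequality gives

$$
\mathrm{Var}_\nu g\le2N(N+1)\max_{j\le k}\frac{\nu_j}{\nu_k}\ \sum_{s,i}\nu(s)|g(s)-g(s^i)|^2. \tag{C8}
$$

For odd $p$, Lemma 1 gives $G'\le0$ on $\mu<0$. For either parity it gives $G'\le\operatorname{artanh}\mu-B\mu^{p-1}$ on $\mu\ge0$, where $B=2^{-p}p\beta JM^pC$.

On $[0,1/2]$ we have $\operatorname{artanh}\mu\le2\mu$, so the positive part of $G'$ integrates to at most $(2/B)^{2/(p-2)}$. On $[1/2,1]$ it integrates to at most

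$$
\int_{2^{1-p}B}^\infty(1-\tanh y)\,dy\le e^{-2^{2-p}B}.
$$

Both are $O(C^{-2/(p-2)})$. Equation (5) then bounds the maximum in Eq. (C8) by $(N+1)\exp(2C+KNC^{-2/(p-2)})$. Combining Eqs. (C5), (C7) and (C8), for all $X\in\mathcal A$,

$$
\mathrm{Var}_{\rho_\beta}X\le R\,\mathcal D(X),\qquad R=\exp\big[K(C+NC^{-2/(p-2)})\big]. \tag{C9}
$$

### 5. The master equation

In the Heisenberg picture, the dissipative part $\mathcal L$ of Eq. (2) is self-adjoint for $\langle\cdot,\cdot\rangle_{\rho_\beta}$ and commutes with the Hamiltonian evolution. Its Dirichlet form is (Ref. [23], Proposition 2.9)

$$
\mathcal E(X)=-\langle X,\mathcal LX\rangle_{\rho_\beta}=\frac14\sum_{S,\omega}\frac{d_{S,\omega}}{\cosh(\beta\omega/2)},\qquad d_{S,\omega}=\|[S_\omega,X]\|_{\rho_\beta}^2.
$$

Both $\mathcal E$ and the variance are additive over the Bohr frequency components of $X$, and these components remain in $\mathcal A$. We may therefore assume that $X$ has a single Bohr frequency and zero mean.

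The operators $[S_\omega,X]$ with different $\omega$ are then orthogonal. Hence $\mathcal D(X)=\sum_{S,\omega}d_{S,\omega}$. By Eqs. (C1) and (C6),

$$
\sum_\omega e^{\mp\beta\omega/2}d_{S,\omega}=\|[S(\pm\beta/4),X]\|^2_{\rho_\beta}\le4\Lambda^2\|X\|^2_{\rho_\beta}.
$$

Let $n=N(C+1)$, so that there are $3n$ operators $S$. Equation (C9) and the Cauchy–Schwarz inequality give

$$
\|X\|_{\rho_\beta}^4\le R^2\mathcal D(X)^2\le4R^2\,\mathcal E(X)\sum_{S,\omega}d_{S,\omega}\cosh\frac{\beta\omega}2\le48n\Lambda^2R^2\,\mathcal E(X)\|X\|^2_{\rho_\beta}.
$$

The gap of $\mathcal L$ on $\mathcal A$ is thus at least $(48n\Lambda^2R^2)^{-1}$.

The least eigenvalue of $\rho_\beta$ is at least $e^{-Kn}$, so $\|X\|\le e^{Kn}\|X\|_{\rho_\beta}$. Apply this to the evolved success projector minus its Gibbs average. After time $Kn^2\Lambda^2R^2$, the success probability from any initial state is within $1/10$ of its Gibbs value. That value is $1-o(1)$ by Appendix A.3. This proves the upper bound in Eq. (6).

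## Appendix D: Proof of the gap bound

Shift $H^B(t)$ so that its lowest eigenvalue is zero. The block parity $\prod_q\sigma^x_q$ commutes with $H^B$ and anticommutes with every $Z_b$.

For $t<t_f$, the Perron–Frobenius theorem shows that the ground states of $H^B$ and $H$ are unique and positive in the $\sigma^z$ basis. The former is therefore even. The latter, $\Psi(t)$, is symmetric under block permutations and continuous in $t$.

Define the mean-field energy by minimizing over unit vectors of one block:

$$
e(t)=\min_\psi\Big[\langle\psi|H^B|\psi\rangle-\sum_bJ_b\langle\psi|Z_b|\psi\rangle^p\Big].
$$

It is continuous and nonpositive, and $e(t_f)<0$. Fix $t_1<t_f$ with $e(t_1)<0$. On $[0,t_1]$, odd states of a block have energy at least some $\delta>0$. Product trial states show that the ground energy of $H$ obeys $E_0\le Ne+O(1)$. All error terms below are uniform on $[0,t_1]$.

### 1. Comparison with a bare qubit

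Let $q(x)=2\sqrt{x(1-x)}$. The function $q(x)^p/x$ increases on $(0,x_*]$, so we can define $\theta(x)\ge0$ there by

$$
\cosh\theta(x)=\Big(\frac x{x_*}\Big)^{1/p}\frac{q(x_*)}{q(x)}. \tag{D1}
$$

Write a block state as $\psi=\sqrt{1-x}\,u+\sqrt x\,v$, with $u$ an even and $v$ an odd unit vector. Put $\xi_b=\sqrt{x(1-x)}\,\langle v|Z_b|u\rangle$ and

$$
U(\psi,\vartheta)=\langle\psi|H^B|\psi\rangle-\sum_bJ_b\,\mathrm{Re}\big(e^\vartheta\xi_b+e^{-\vartheta}\bar\xi_b\big)^p.
$$

By definition, $U(\psi,0)\ge e$.

**Lemma 2.** *Let $0<x<x_*$ and $|\vartheta|\le\theta(x)$, and set $r=[\cosh\vartheta/\cosh\theta(x)]^p$. Then*

$$
U(\psi,\vartheta)-e\ge(1-r)\,\delta x+(1-x/x_*)|e|. \tag{D2}
$$

*Proof.* Let $E_u$ and $E_v$ be the energies of $u$ and $v$ under $H^B$, and let $E_\psi=(1-x)E_u+xE_v$. Then $E_\psi\ge\delta x$.

Replace the components of $u$ and $v$ in the $\sigma^x$ basis by their moduli, obtaining $\tilde u$ and $\tilde v$. This preserves parity. In that basis $H^B$ has nonpositive off-diagonal entries and $Z_b$ has nonnegative entries. So the replacement does not raise the energies, and $|\langle v|Z_b|u\rangle|\le\langle\tilde v|Z_b|\tilde u\rangle$.

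With $W=\sum_bJ_b\langle\tilde v|Z_b|\tilde u\rangle^p$, Eq. (D1) gives

$$
U(\psi,\vartheta)\ge E_\psi-[q(x)\cosh\vartheta]^pW=E_\psi-r\,\frac x{x_*}\,q(x_*)^pW.
$$

Using $\sqrt{1-x_*}\,\tilde u+\sqrt{x_*}\,\tilde v$ as a trial state for $e$ gives

$$
q(x_*)^pW\le(1-x_*)E_u+x_*E_v-e.
$$

Since $E_u\ge0$ and $x<x_*$, we have $(x/x_*)[(1-x_*)E_u+x_*E_v]\le E_\psi$. Thus $U\ge(1-r)E_\psi+r(x/x_*)e$. Equation (D2) follows because $e\le0$ and $r\le1$. ∎

At $\vartheta=0$, the lemma shows that no mean-field minimizer has $0<x<x_*$, as stated in Sec. IV.

The integral of $\theta$ is the exponent (10). To see this, consider the region

$$
\mathcal R=\big\{(y,m):\ 0\le m\le m_*,\ \sqrt{1-m^2}\le y\le1-m^p/\Gamma_*\big\}.
$$

Put $y=1-2x$, and note that $m_*=q(x_*)$ and $m_*^p=2x_*\Gamma_*$. Integrating first over $y$, or first over $m$, gives

$$
\alpha_p=\frac12\iint_{\mathcal R}\frac{dy\,dm}{\sqrt{y^2+m^2-1}}=\int_0^{x_*}\theta(x)\,dx. \tag{D3}
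$$

### 2. Decay of the ground state

We use Agmon's method of exponential weights [24]. Choose $x_0$ to divide the last integral in Eq. (D3) in half, and fix $\varepsilon>0$. There is a function $f\in C^1[0,1]$, nonnegative and supported in a compact interval $I\subset(0,x_*)$, with $|f'|<\theta$ on $I$ and $2f(x_0)\ge\alpha_p-\varepsilon$.

Let $\hat x$ be the operator giving the fraction of odd blocks, and let $\hat F=Nf(\hat x)$. It commutes with $\sum_iH_i^B$. Split $m_b=m_b^++m_b^-$, where $m_b^\pm$ changes $N\hat x$ by $\pm1$. Uniform continuity of $f'$ gives, in operator norm,

$$
e^{\hat F}m_be^{-\hat F}=e^{f'(\hat x)}m_b^++e^{-f'(\hat x)}m_b^-+o(1). \tag{D4}
$$

We need the finite quantum de Finetti theorem [25]. For a state on the symmetric subspace of $(\mathbb C^d)^{\otimes N}$, the marginal on $k$ factors is within trace distance $O(kd/N)$ of a mixture of states $(|\psi\rangle\langle\psi|)^{\otimes k}$.

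A product of $k$ averages over blocks differs by $O(1/N)$ from a symmetrized $k$-block operator. Hence the expectation of a fixed polynomial in such averages equals, up to $O(1/N)$, a mixture of the values obtained by replacing each average by its expectation in $\psi$. Polynomial approximation extends this, with error $o(1)$, to expressions that also contain continuous functions of $\hat x$.

By Eq. (D4), this replacement turns the Hermitian part of $e^{\hat F}He^{-\hat F}/N$ into $U(\psi,f'(x))$. Let $\chi(x)$ be the right side of Eq. (D2) at $\vartheta=f'(x)$, extended by continuity to $x=0$ and by zero to $x\ge x_*$. It is continuous, nonnegative, and bounded below by some $\chi_0>0$ on $I$. For every $\psi$ we have $U(\psi,f'(x))-e\ge\chi(x)$.

The vector $\Phi=e^{\hat F}\Psi$ is symmetric and satisfies $e^{\hat F}He^{-\hat F}\Phi=E_0\Phi$. It follows that

$$
\langle\Phi|\chi(\hat x)|\Phi\rangle\le\big[E_0/N-e+o(1)\big]\|\Phi\|^2\le o(1)\|\Phi\|^2. \tag{D5}
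$$

Outside $I$, the vectors $\Phi$ and $\Psi$ agree. So $\chi_0(\|\Phi\|^2-1)\le o(1)\|\Phi\|^2$, and for large $N$,

$$
\|e^{\hat F}\Psi(t)\|^2\le2\qquad\text{for all }t\in[0,t_1]. \tag{D6}
$$

### 3. A low-lying excited state

Let $\Pi$ project on $\hat x\le x_0$. At $t=0$ all blocks are even, so $\|\Pi\Psi\|^2=1$. At $t_1$ we have $\chi\ge(1-x_0/x_*)|e(t_1)|>0$ on $[0,x_0]$. Equations (D5) and (D6) then give $\|\Pi\Psi\|^2=o(1)$. By continuity, $\|\Pi\Psi\|^2=1/2$ at some intermediate time.

At that time $\Psi'=(2\Pi-1)\Psi$ is a unit vector orthogonal to $\Psi$ and in the same symmetry sector. Its excitation energy is

$$
\langle\Psi'|H-E_0|\Psi'\rangle=4N\sum_bJ_b\langle\Pi\Psi|m_b^p|(1-\Pi)\Psi\rangle.
$$

The operator $m_b^p$ has norm at most one and changes $\hat x$ by at most $p/N$. Only the part of $\Psi$ with $|\hat x-x_0|\le p/N$ contributes. By Eq. (D6), this part has squared norm $O(e^{-2Nf(x_0)})$. Therefore

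$$
\Delta_{\min}\le O(N)\,e^{-(\alpha_p-\varepsilon)N}.
$$

Since $\varepsilon$ is arbitrary, Theorem 2 follows.
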